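\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}

\def\cO{\mathcal{O}}
\def\cE{\mathcal{E}}
\def\MM{\mathrm{M}}
\def\NN{\mathrm{N}}
\def\PP{\mathbb{P}}
\def\ZZ{\mathbb{Z}}
\def\FF{\mathbb{F}}
\def\Hom{\mathrm{Hom}}
\def\cyc{\mathrm{cyc}}
\def\Fabs{F_{\mathrm{abs}}}
\def\lra{\longrightarrow}
\def\ra{\rightarrow}

\title{An elementary computation of the Frobenius map on rank $2$
vector bundles in characteristic $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $X$ be an ordinary curve of genus $2$ over an algebraically closed
field $k$ of characteristic $2$, and let $F: X \ra X_1$ be its relative
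Frobenius. Semi-stable rank $2$ bundles with trivial determinant on $X$
have a coarse moduli space $\MM_X \cong \PP^3$, and $E \mapsto F^*E$
defines a rational map $V: \MM_{X_1} \dashrightarrow \MM_X$. Laszlo and
Pauly \cite{LP1} proved that $V$ is given by four explicit quadrics,
whose coefficients are expressed by theta constants and also appear in
the equation of Kummer's quartic surface. They deduced a description of
all the fibres of $V$, and the density of the bundles which stay
semi-stable under all iterates of Frobenius.

\bigskip

Their proof takes place on the Jacobian. It uses the representation
theory of non-reduced Theta group schemes, an infinitesimal form of the
addition formula and three isogeny formulae. The quartic is found by
factoring a polynomial of degree $8$, and the isomorphism
$\MM_X \cong \PP^3$ by lifting to characteristic $0$. The later papers
\cite{LP2} and \cite{D1} start from this result and specialize it to
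non-ordinary curves. Formulae on the Kummer surface alone have also been
derived from their analogues in characteristic different from $2$
(see \cite{GL}, \cite{Mul}).

\bigskip

In this paper we prove the theorem of Laszlo and Pauly without these
tools. Let $G \cong (\ZZ/2\ZZ)^2$ be the group of line bundles on $X_1$
killed by $F^*$. The quadrics defining $V$ are $G$-invariant, and the
space of invariant quadrics has dimension $4$. So only a $4 \times 4$
matrix is unknown, and the images of four decomposable bundles show that
it is diagonal (Theorem \ref{equations}). Evaluation at the same four
points gives the theta constants (Proposition \ref{constants}). Kummer's
equation comes from the formula for the resolvent cubic of a quartic
polynomial (Proposition \ref{kummer}). We also prove
$\MM_X \cong \PP^3$ directly, so no result of \cite{LP1} is assumed.
The description of $V$ is completed in Proposition \ref{description},
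and its two applications are Propositions \ref{surjective} and
\ref{dense}. We do not treat the side results of \cite{LP1} on
Jacobians of higher genus and on bundles of odd degree.

\bigskip

The statements are all from \cite{LP1}, and several ingredients of the
proofs are borrowed too. From \cite{LP1} we take the definition of the
Theta basis, the adjunction argument of Lemma \ref{bad}, the
substitution used to compute the fibres, and the way the two
applications are deduced. The planes of extensions in section
\ref{moduli} are those of Narasimhan and Ramanan \cite{NR}. The fact
that $V$ is given by forms of degree $p$ in characteristic $p$ is in the
appendix of \cite{LP2}. The idea closest to ours is due to Ducrohet
\cite{D2}, who determines $V$ for general curves and $p = 3,5,7$ from
its restrictions to the lines fixed by $2$-torsion line bundles.
Finally, squaring a product of four theta functions is the classical
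route to G\"opel's form of the Kummer quartic (see \cite{H}).

\section{Review of Theta divisors in characteristic $2$}

We use freely the basic theory of line bundles on abelian varieties
\cite{Mum}.

\subsection{Relative Frobenius}

An index $1$ on a curve, a Jacobian, a bundle or a Theta divisor denotes
base change by the Frobenius of $k$. The map $L \mapsto L_1$ is an
isomorphism of Picard groups, it preserves $\deg$ and $h^0$, and
$F^*L_1 = L^2$. Let $J$ be the Jacobian of $X$. We use this map to
identify
$$ G := J[2](k) = J_1[2](k) = \{0,a,b,c\}. $$
Since $X$ is ordinary, $F^*: H^1(X_1,\cO) \ra H^1(X,\cO)$ is bijective,
and the isogeny $V = F^*: J_1 \ra J$ is an \'etale Galois cover with
group $G$. The relation $F^*L_1 = L^2$ gives, for $u \in J_1$ and
$g \in G$,
\begin{equation} \label{half}
2u = g \quad \Longrightarrow \quad V(u) = g.
\end{equation}

Define the line bundle $B$ on $X$ by $B_1 = F_*\cO_X/\cO_{X_1}$. It is a
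theta-characteristic (\cite{R}, section 4), so
$\Theta = \{ L \in J : h^0(B \otimes L) > 0 \}$ is a symmetric Theta
divisor. For $g \in G$ the projection formula gives an exact sequence
$$ 0 \lra g \lra F_*\cO_X \lra B_1 \otimes g \lra 0. $$
It shows that $h^0(B_1 \otimes g) > 0$ if $g \neq 0$, and that
$h^0(B_1) = 0$ because $X$ is ordinary. Thus
\begin{equation} \label{torsion}
\Theta \cap G = \{a,b,c\}.
\end{equation}

\subsection{Linearizations}

\begin{lem} \label{lin}
Let $\Gamma$ be a finite $2$-group.
\begin{itemize}
\item[(i)] Every character $\Gamma \ra k^*$ is trivial.
\item[(ii)] If $\Gamma$ acts on an abelian variety and preserves the
class of a line bundle $N$, then $N$ has a unique
$\Gamma$-linearization. A section of $N$ with invariant divisor is
invariant.
\end{itemize}
\end{lem}

\begin{proof}
Squaring is bijective on $k^*$, so
$H^1(\Gamma,k^*) = H^2(\Gamma,k^*) = 0$. This gives (i). The obstruction
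to linearizing $N$ lies in $H^2(\Gamma,k^*)$, two linearizations differ
by a character, and $\Gamma$ acts by a character on a section with
invariant divisor.
\end{proof}

If $\gamma \in \Gamma$ acts by the translation $T_\gamma$, we write
$\gamma \cdot s$ for the image of $T_\gamma^*s$ under the isomorphism
$T_\gamma^*N \cong N$. Note that $(\gamma \cdot s)(0)$ depends only on
$s(\gamma)$.

\subsection{The Theta basis}

By the theorem of the square, Lemma \ref{lin} applies to $G$ and
$\cO(2\Theta)$. Let $X_0$ be a section with divisor $2\Theta$ and put
$X_g = g \cdot X_0$. By \eqref{torsion}, for $g,h \in G$,
\begin{equation} \label{delta}
X_g(h) \neq 0 \quad \iff \quad g = h.
\end{equation}
So the $X_g$ form a basis of the $4$-dimensional space $H^0(J,2\Theta)$.
This is the canonical Theta basis of \cite{LP1}. We give the divisor of
$\sum x_g X_g$ the coordinates $(x_g)_{g \in G}$, which identifies
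$|2\Theta|$ with $\PP^3$. The base changes $Y_g$ of the $X_g$ give in
the same way coordinates on $|2\Theta_1|$, also written $x_g$.
Translation by $h \in G$ acts on both spaces by $x_g \mapsto x_{g+h}$.

Since $|2\Theta|$ is ample and base-point free, we have finite
$G$-equivariant morphisms $\varphi = (X_g): J \ra \PP^3$ and
$\varphi_1 = (Y_g): J_1 \ra \PP^3$.

\begin{lem} \label{phi}
For $y \in J$, the divisor $T_y^*\Theta + T_{-y}^*\Theta$ has
coordinates $\varphi(y)$.
\end{lem}

\begin{proof}
By the see-saw theorem, the divisor
$\{z + y \in \Theta\} + \{z - y \in \Theta\}$ on $J \times J$ has an
equation $\sum m_{g,h} X_g(z) X_h(y)$. The divisor is invariant under
the diagonal action of $G$, so $m_{g,h} = m_{g+h,0}$ by Lemma
\ref{lin}. Its restriction to $y = 0$ is $2\Theta$, so $m_{g,0} = 0$ for
$g \neq 0$ by \eqref{delta}. The equation is therefore a multiple of
$\sum X_g(z) X_g(y)$.
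\end{proof}

\section{The moduli space $\MM_X$} \label{moduli}

We need two general facts, which hold in every genus and characteristic.
First, $\MM_X$ is an integral projective variety, constructed as a good
quotient, whose points are the $S$-equivalence classes $[E]$ \cite{S}.
Secondly, if $[E] \in \MM_X$, then $h^0(E \otimes B \otimes L) = 0$ for
general $L \in J$ (\cite{R}, Proposition 1.6.2). The determinant of
cohomology \cite{KM} therefore defines the usual morphism
$$ D: \MM_X \lra |2\Theta|, \qquad
\mathrm{supp}\, D(E) = \{ L \in J : h^0(E \otimes B \otimes L) > 0 \}. $$
By construction we have
\begin{equation} \label{formal}
D(E \otimes g) = T_g^*D(E), \qquad
D(y \oplus y^{-1}) = T_y^*\Theta + T_{-y}^*\Theta,
\end{equation}
and for a family $\cE$ on $X \times S$ the induced map
$S \ra |2\Theta|$ pulls $\cO(1)$ back to
$(\det Rp_{S*}(\cE \otimes B))^{-1}$.

Suppose in particular that $A$ is a line bundle on $X$ and that
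\begin{equation} \label{family}
0 \lra A^{-1} \boxtimes \cO(1) \lra \cE \lra A \boxtimes \cO \lra 0
\end{equation}
is a family of semi-stable bundles on $X \times \PP^2$. The determinant
of cohomology is multiplicative and $\chi(A^{-1} \otimes B) = -\deg A$.
Hence
\begin{equation} \label{degree}
\text{the induced map } \PP^2 \ra |2\Theta| \text{ pulls } \cO(1)
\text{ back to } \cO(\deg A).
\end{equation}

\begin{prop} \label{P3}
The morphism $D$ is an isomorphism.
\end{prop}

\begin{proof}
For $y \in J$ let $\Pi_y \subset |2\Theta|$ be the plane
$\sum X_g(y) x_g = 0$ of divisors through $y$. Put $\xi = B \otimes y$,
a line bundle of degree $1$. A non-split extension of $\xi$ by
$\xi^{-1}$ is semi-stable, because a line subbundle of positive degree
would map isomorphically to $\xi$. Since $h^1(\xi^{-2}) = 3$, these
extensions form a family \eqref{family} with $A = \xi$, and we get a
morphism $j_y: \PP^2 \ra D^{-1}(\Pi_y)$. By \eqref{degree},
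$D \circ j_y$ is a linear isomorphism onto $\Pi_y$.

We claim that $j_y$ is surjective. A bundle $E$ with $D(E) \in \Pi_y$
admits a non-zero map $\xi^{-1} \ra E$. If this map has no zero, $E$ is
one of our extensions. Otherwise, by semi-stability, its zero divisor is
a single point $p$ and $[E] = [\xi^{-1}(p) \oplus \xi(-p)]$. The map
$H^1(\xi^{-2}) \ra H^1(\xi^{-2}(p))$ has a non-zero kernel, as the
dimensions are $3$ and $2$. A non-zero class in this kernel defines an
extension which contains $\xi(-p)$, and is thus $S$-equivalent to $E$.

The planes $\Pi_y$ cover $|2\Theta|$, so $D$ is bijective, hence finite.
As $\varphi$ is finite, every point of $|2\Theta|$ lies on two distinct
planes $\Pi_y$. Since $D$ has a section over each of them, its
differential is everywhere surjective. So $D$ is separable and
bijective, hence birational. A finite birational morphism onto $\PP^3$
is an isomorphism.
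\end{proof}

From now on we identify $\MM_X$ and $\MM_{X_1}$ with $\PP^3$. By
\eqref{formal}, Lemma \ref{phi} and \eqref{delta}, tensoring by
$h \in G$ acts by $x_g \mapsto x_{g+h}$, and
\begin{equation} \label{dictionary}
[y \oplus y^{-1}] = \varphi(y), \qquad [g \oplus g] = [e_g], \qquad
h^0(E \otimes B) > 0 \iff x_0(E) = 0,
\end{equation}
where $(e_g)_{g \in G}$ is the standard basis of $k^4$. The same holds
on $X_1$.

\section{The equations of the Frobenius map}

\begin{lem} \label{bad}
The bundle $E_{BAD} = F_*B^{-1}$ is stable with trivial determinant. It
is the only semi-stable rank $2$ bundle with trivial determinant on
$X_1$ whose pull-back by $F$ is not semi-stable.
\end{lem}

\begin{proof}
For a line bundle $A$ on $X$ we have $\det F_*A = B_1 \otimes A_1$.
Indeed this holds for $A = \cO_X$, and replacing $A$ by $A(p)$ twists
both sides by the point $F(p)$. By adjunction, a rank $1$ subsheaf $N$
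of $F_*A$ satisfies $2\deg N \leq \deg A$. So $F_*B^{-1}$ is stable with
trivial determinant, and the map $F^*F_*B^{-1} \ra B^{-1}$ destabilizes
its pull-back.

Conversely, let $E$ be semi-stable with trivial determinant, and let $A$
be a line quotient of $F^*E$ of negative degree. The adjoint map
$E \ra F_*A$ cannot have rank $1$, since its image would be a quotient
of $E$ of negative degree. It is thus injective, and it is an
isomorphism because $\deg F_*A = \deg A + 1 \leq 0$. Comparing
determinants gives $A = B^{-1}$.
\end{proof}

Thus $V$ is a morphism on $U = \PP^3 \setminus \{[E_{BAD}]\}$. The group
$G$ has four orbits on the monomials of degree $2$. The orbit sums
$P_g = \sum_{h \in G/\langle g \rangle} x_h x_{h+g}$, that is
\begin{gather*}
P_0 = (x_0 + x_a + x_b + x_c)^2, \\
P_a = x_0x_a + x_bx_c, \qquad P_b = x_0x_b + x_ax_c, \qquad
P_c = x_0x_c + x_ax_b,
\end{gather*}
therefore form a basis of the invariant quadratic forms.

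\begin{thm} \label{equations}
There are non-zero constants $\lambda_g$, $g \in G$, such that
$$ V(x) = (\lambda_0 P_0(x) : \lambda_a P_a(x) : \lambda_b P_b(x) :
\lambda_c P_c(x)) \qquad \text{for all } x \in U. $$
\end{thm}

\begin{proof}
As $U$ is the complement of a point in $\PP^3$, the morphism $V$ is
given by a vector $Q$ of four forms of some degree $d$ with no common
zero on $U$, and $Q$ is unique up to a scalar. Choose $y \in J_1$
outside $D(E_{BAD})$, so that $\Pi_y \subset U$. This plane carries a
family \eqref{family} on $X_1$ with $\deg A = 1$. Its pull-back by $F$
is a family \eqref{family} on $X$ with $\deg A = 2$. Hence $d = 2$ by
\eqref{degree}.

Since $F^*(E \otimes g) = F^*E$, the group $G$ acts on the vector $Q$ by
a character, which is trivial by Lemma \ref{lin}. So $Q = C P$, where
$P = (P_g)_{g \in G}$ and $C$ is a constant $4 \times 4$ matrix.

Let $g \in G$ and choose $u \in J_1$ with $2u = g$, taking $u = 0$ if
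$g = 0$. Let $x$ be a coordinate vector of
$[u \oplus u^{-1}] = \varphi_1(u) \in U$. Tensoring by $g$ exchanges $u$
and $u^{-1}$, so it fixes this point. By Lemma \ref{lin}(i),
\begin{equation} \label{fixed}
x_{h+g} = x_h \qquad \text{for all } h \in G.
\end{equation}
It follows that $P_h(x) = 0$ for $h \neq g$. Indeed, for $g \neq 0$ the
monomials of $P_h$ cancel in pairs by \eqref{fixed}, and for $g = 0$ the
vector $x$ is a multiple of $e_0$. Hence $Q(x) = P_g(x)\, C e_g$. On the
other hand $F^*(u \oplus u^{-1}) = g \oplus g$ by \eqref{half}, so
$Q(x)$ is a non-zero multiple of $e_g$ by \eqref{dictionary}. Therefore
$C e_g = \lambda_g e_g$ with $\lambda_g \neq 0$.
\end{proof}

\section{Theta constants and Kummer's quartic surface}

By \eqref{dictionary} we have $\varphi \circ V = V \circ \varphi_1$ as
morphisms $J_1 \ra \PP^3$. Theorem \ref{equations} thus provides an
isomorphism $V^*\cO(2\Theta) \cong \cO(4\Theta_1)$ under which
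\begin{equation} \label{pullback}
V^*X_g = \lambda_g P_g(Y) \qquad \text{for all } g \in G.
\end{equation}

\subsection{The coefficients}

Lemma \ref{lin} applies to $J_1[4](k)$ and $\cO(4\Theta_1)$. The
sections $Z_u = u \cdot Y_0^2$, for $u \in J_1[4](k)$, are the canonical
theta functions of order $4$, written $Y_u^{(2)}$ in \cite{LP1}.
Uniqueness of linearizations and \eqref{half} give, for $h \in G$,
\begin{equation} \label{compatible}
Z_h = Y_h^2, \qquad u \cdot V^*X_h = V^*X_{h+2u}.
\end{equation}
Trivialize the fibre of $\cO(4\Theta_1)$ at the origin. Choose a set
$S_g$ of representatives of $\{u : 2u = g\}/\langle g \rangle$ and
define the generalized theta constants
$$ \vartheta_g = \sum_{u \in S_g} Z_u(0). $$

\begin{prop} \label{constants}
The $\vartheta_g$ are non-zero and, up to a common factor,
$\lambda_g = 1/\vartheta_g$.
\end{prop}

\begin{proof}
Take $u$ as in the proof of Theorem \ref{equations} and write
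$S_g = u + R$, so that $R$ represents $G/\langle g \rangle$. By
\eqref{fixed} we have $Y_{h+g}(u) = Y_h(u)$. So the sections
$V^*X_g = \lambda_g \sum_{h \in R} Y_hY_{h+g}$ and
$\lambda_g \sum_{h \in R} Z_h$ have the same value at $u$. We let $u$
act on both and evaluate at $0$. By \eqref{compatible} this gives
$(V^*X_0)(0) = \lambda_g \vartheta_g$. The left side is non-zero by
\eqref{delta} and does not depend on $g$.
\end{proof}

\begin{rem}
In the arXiv version of \cite{LP1} the letter $\lambda_g$ has two
meanings, reciprocal to each other. In the statements of Propositions
3.1 and 4.1 it is the coefficient of $P_g$, as here. In formulae (3.6)
and (3.7) it is our $\vartheta_g$.
\end{rem}

\subsection{The quartic}

We write $\sum_\cyc$ for a sum over the cyclic permutations of $a,b,c$,
and $\sigma_i$ for the elementary symmetric functions of the $x_g$. The
forms $P_a,P_b,P_c$ are the roots of the resolvent cubic of
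$\prod_g (T - x_g)$. The classical formulae for its coefficients are
$$ \sum_\cyc P_bP_c = \sigma_1\sigma_3 - 4\sigma_4, \qquad
P_aP_bP_c = \sigma_1^2\sigma_4 + \sigma_3^2 - 4\sigma_2\sigma_4. $$
We reduce modulo $2$ and eliminate $\sigma_3$. Since $P_0 = \sigma_1^2$,
we obtain
\begin{equation} \label{resolvent}
P_0^2 \cdot x_0x_ax_bx_c + \sum_\cyc P_b^2P_c^2 + P_0P_aP_bP_c = 0.
\end{equation}

\begin{prop} \label{kummer}
The surface $\varphi(J)$ is the irreducible quartic
\begin{equation} \label{quartic}
\sum_\cyc \lambda_a^2 (x_0^2x_a^2 + x_b^2x_c^2) +
\frac{\lambda_a\lambda_b\lambda_c}{\lambda_0}\, x_0x_ax_bx_c = 0.
\end{equation}
The equation of $\varphi_1(J_1)$ is obtained by squaring the
coefficients.
\end{prop}

\begin{proof}
The divisor $\sum_{g \in G} T_g^*\Theta_1$ is $G$-invariant, and it lies
in $|4\Theta_1|$ because $a + b + c = 0$. By Lemma \ref{lin} its
equation descends along the \'etale cover $V: J_1 \ra J$. So it has the
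form $V^*\ell(X)$, with $\ell$ a linear form. After rescaling $\ell$,
$$ Y_0Y_aY_bY_c = V^*\ell(X)^2. $$
The left side vanishes at the origin, so $\ell$ does not involve $x_0$,
by \eqref{delta}. Now put $x_g = Y_g$ in \eqref{resolvent}, use
\eqref{pullback}, and multiply by $(\lambda_a\lambda_b\lambda_c)^2$. We
find that a polynomial
$$ f = \sum_\cyc (\mu_a x_0^2x_a^2 + \lambda_a^2 x_b^2x_c^2) +
\frac{\lambda_a\lambda_b\lambda_c}{\lambda_0}\, x_0x_ax_bx_c, \qquad
\mu_a,\mu_b,\mu_c \in k, $$
vanishes on $\varphi(J)$.

On the plane $x_0 = 0$ we have $f = q^2$, where
$q = \sum_\cyc \lambda_a x_bx_c$ is irreducible. If $f$ were a product
of two non-constant forms, $q$ would divide the restrictions of both,
hence also the restriction of $\partial f/\partial x_0$. But
$\partial f/\partial x_0$ is a non-zero multiple of $x_ax_bx_c$. So $f$
is irreducible, and it is the equation of the surface $\varphi(J)$.

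This surface is $G$-stable, so $f$ is $G$-invariant by Lemma
\ref{lin}(i). Translation by $b$ exchanges $x_0^2x_a^2$ and
$x_b^2x_c^2$, whence $\mu_a = \lambda_a^2$. The same argument gives
$\mu_b$ and $\mu_c$. The last assertion follows by base change.
\end{proof}

\section{The fibres of the Frobenius map}

Let $H \subset \MM_X$ be the plane $x_0 = 0$ and let
$H_1 \subset \MM_{X_1}$ be the plane $\sum x_g = 0$. We can now prove
all parts of Proposition 6.1 of \cite{LP1}.

\begin{prop} \label{description}
Let $X$ be an ordinary curve of genus $2$.
\begin{enumerate}
\item The non-stable loci of $\MM_X$ and $\MM_{X_1}$ are the quartics
$\varphi(J)$ and $\varphi_1(J_1)$ of Proposition \ref{kummer}, and $V$
maps the second onto the first.
\item The only bundle in $\MM_{X_1}$ destabilized by $F$ is the stable
bundle $E_{BAD} = F_*B^{-1}$. It is the point $(1:1:1:1)$ of $H_1$.
\item We have $H_1 = \{[E] : \Hom(E,F_*B) \neq 0\}$, and $V$ contracts
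this plane onto the conic $H \cap \varphi(J)$. In particular no bundle
in $H_1$ has a stable pull-back.
\item The fibre of $V$ over a point of $\MM_X$ is
\begin{itemize}
\item a $G$-orbit of $4$ distinct points, if the point is not in $H$;
\item empty, if it is in $H \setminus \varphi(J)$;
\item a line through $E_{BAD}$, with $E_{BAD}$ removed, if it is in
$H \cap \varphi(J)$.
\end{itemize}
Thus $V$ has separable degree $4$ and is not surjective.
\end{enumerate}
\end{prop}

\begin{proof}
Part 1 follows from \eqref{dictionary} and the surjectivity of
$V: J_1 \ra J$. Part 2 follows from Lemma \ref{bad}, since $(1:1:1:1)$
is a common zero of the $P_g$ and so is not in $U$.

As $E$ is self-dual, $\Hom(E,F_*B) = H^0(F^*E \otimes B)$. For
$[E] \in U$ this space is non-zero exactly when $P_0(E) = 0$, by
\eqref{dictionary} and Theorem \ref{equations}. It is also non-zero for
$E_{BAD}$, because $F^*E_{BAD}$ contains $B$ and $h^0(B^2) = 2$. This
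proves the first assertion of part 3.

For the rest we use the coordinates
$$ s = x_0 + x_a + x_b + x_c, \qquad v = x_0 + x_a, \qquad
w = x_0 + x_b, \qquad t = x_0 $$
on $\MM_{X_1}$, and the coordinates
$$ z_0 = \frac{x_0}{\lambda_0}, \qquad
z_1 = \frac{x_b}{\lambda_b} + \frac{x_c}{\lambda_c}, \qquad
z_2 = \frac{x_a}{\lambda_a} + \frac{x_c}{\lambda_c}, \qquad
z_3 = \frac{x_c}{\lambda_c} $$
on $\MM_X$. Then $E_{BAD} = (0:0:0:1)$, the conic
$H \cap \varphi(J) = \{x_0 = q = 0\}$ is $z_0 = z_1z_2 + z_3^2 = 0$, and
Theorem \ref{equations} reads
$$ V(s:v:w:t) = (s^2 : v^2 + sv : w^2 + sw : vw + st). $$
The preimage of $H$ lies in $H_1 = \{s = 0\}$, where
$V = (0:v^2:w^2:vw)$. This is the projection from $E_{BAD}$ to $\PP^1$,
followed by an isomorphism of $\PP^1$ onto the conic. The fibre over a
point $(1:z_1:z_2:z_3)$ is given by
\begin{equation} \label{fibre}
s = 1, \qquad v^2 + v = z_1, \qquad w^2 + w = z_2, \qquad t = z_3 + vw,
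\end{equation}
so it consists of $4$ reduced points. They form one orbit, because $G$
acts freely outside $H_1$: a point fixed by $g \neq 0$ satisfies
\eqref{fixed}, hence $s = 0$.
\end{proof}

Let $\NN_X$ be the moduli space of semi-stable bundles of rank $2$ and
degree $0$ on $X$, with arbitrary determinant.

\begin{prop} \label{surjective}
The rational map $F^*: \NN_{X_1} \dashrightarrow \NN_X$ is surjective.
\end{prop}

\begin{proof}
Given $[E] \in \NN_X$, choose $L \in J$ such that $E \otimes L$ has
trivial determinant. Since $G$ permutes the coordinates transitively, we
may change $L$ by an element of $G$ so that $[E \otimes L] \notin H$.
Then $[E \otimes L] = [F^*E']$ for some $[E'] \in U$. Writing
$L = F^*L'$, we get $[E] = [F^*(E' \otimes L'^{-1})]$.
\end{proof}

\section{Frobenius dynamics}

Let $\Fabs$ be the absolute Frobenius of $X$. We have
$\Fabs^*E = F^*E_1$, and the coordinates of $[E_1]$ are the squares of
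those of $[E]$.

\begin{prop} \label{dense}
The points $[E]$ such that $(\Fabs^n)^*E$ is semi-stable for all
$n \geq 1$ are Zariski dense in $\MM_X$.
\end{prop}

\begin{proof}
Let $k_0$ be the field generated over $\FF_2$ by the $\lambda_g$, and
let $k' \subset k$ be the union of all finite towers of quadratic
extensions of $k_0$. Being finitely generated, $k_0$ has a constant
field extension of degree $3$. So $k' \neq k$, and $k \setminus k'$ is
infinite. The points of $\PP^3$ which are not $k'$-rational are
therefore dense.

It remains to show that $[E]$ is $k'$-rational if some $(\Fabs^n)^*E$ is
not semi-stable. We argue by induction on the least such $n$. If
$n = 1$, then $E_1 = E_{BAD}$ and $[E] = (1:1:1:1)$. If $n > 1$, the
point $V(E_1)$ is $k'$-rational by induction. It is not on $\varphi(J)$,
since all pull-backs of an extension of line bundles of degree $0$ are
semi-stable. By Proposition \ref{description}(4) it is then not in $H$.
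Now \eqref{fibre} shows that $[E_1]$ is $k'$-rational. Taking square
roots, so is $[E]$.
\end{proof}

\begin{que}
For a non-ordinary curve the group $G$ has order at most $2$, and
invariance no longer determines the linear system of quadrics. Can the
equations of \cite{LP2} and \cite{D1} nevertheless be found by a similar
argument, without degenerating an ordinary curve?
\end{que}

\end{document}
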